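\documentclass[]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Composition Semigroups on the Dirichlet-Type Spaces]
{Integral Means and Composition Semigroups on the Dirichlet-Type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Dirichlet-type spaces $\Dir^p_\alpha$, and more generally the spaces $F(p,q,s)$, on which every semigroup $\{\phi_t\}$ of analytic self-maps of the disk acts. For $\Dir^p_\alpha$ this happens exactly when $\alpha>p-2$ or $\alpha=p-2\ge0$, and the composition semigroup is then strongly continuous. Earlier results for $p<2$ required $\alpha\ge0$, and in part of the new range there are univalent self-maps that do not even belong to the space. The proof goes through the integral means problem for semigroups, which we solve: both $\phi_t'$ and $1/\phi_t'$ are in weak $H^1$, and the universal integral means spectrum of semigroups is $\max\{0,|p|-1\}$. We also show that the Taylor coefficients of $\phi_t$ are $O(1/n)$.
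\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\D$ is the open unit disk and $\T$ is the unit circle. By a semigroup we mean a family $\{\phi_t\}_{t\ge0}$ of analytic self-maps of $\D$ with these properties:
\begin{enumerate}
\item[(SG1)] $\phi_0$ is the identity;
\item[(SG2)] $\phi_s\circ\phi_t=\phi_{s+t}$ whenever $s,t\ge0$;
\item[(SG3)] $\phi_t(z)$ is jointly continuous in $t$ and $z$.
\end{enumerate}
Each $\phi_t$ is univalent, and the operators $C_tf=f\circ\phi_t$ make up the associated composition semigroup. Let $X$ be a Banach or quasi-Banach space of analytic functions on $\D$. The semigroup \textit{acts} on $X$ when all the $C_t$ are bounded on $X$. It is \textit{strongly continuous} on $X$ when, in addition, $C_tf\to f$ in $X$ as $t\to0^+$ for each $f\in X$.

\subsection{Spaces on which every semigroup acts}
A basic problem, going back to Berkson and Porta \cite{BP}, is to find the spaces on which every semigroup is strongly continuous. Many of the classical spaces belong to the scale $\Dir^p_\alpha$, $p>0$, $\alpha>-1$, defined by
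$$
\int_\D|f'(z)|^p(1-|z|^2)^\alpha\,dA(z)<\infty .
$$
The answer is positive for the Hardy space $\Dir^2_1$ \cite{BP}, for the weighted Bergman spaces, where $\alpha>p-1$ \cite{Sis1}, and for the Dirichlet space $\Dir^2_0$ \cite{Sis2}.

The Besov spaces $\B_p=\Dir^p_{p-2}$ were treated by Anderson, Jovovic and Smith \cite{AJS}. There the answer is positive for $p\ge2$ and negative for $1<p<2$.

The scale $\Dir^p_\alpha$ is the case $s=0$ of Zhao's family $F(p,q,s)$, recalled in Section~\ref{spaces}. Daskalogiannis and Galanopoulos \cite{DG} showed that every semigroup acts on $F(p,p-2,1)$ for $p\ge1$. The widest result known to us is due to Chalmoukis and Moreno \cite{CM}. It covers $p>1$ and $q\ge p-2$, under the restriction $q+s\ge0$. For the spaces $\Dir^p_\alpha$ with $p>1$, this leaves open the triangle
\begin{align}\label{triangle}
1<p<2,\qquad p-2<\alpha<0 .
\end{align}

The proofs of boundedness in \cite{DG} and \cite{CM} apply to all univalent self-maps, and no such proof can cover (\ref{triangle}). To see why, consider the integral means spectrum
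$$
\beta_\phi(p)=\limsup_{r\to1}\frac{\log\int_0^{2\pi}|\phi'(re^{i\theta})|^p\,d\theta}{-\log(1-r)},\qquad p\in\R .
$$
There is a univalent self-map $\phi$ with $\beta_\phi(1)>0.23$; see \cite{BS}. Such a map is not in $\Dir^p_\alpha$ for any $p\ge1$ and $\alpha\le-0.77$.

\subsection{Integral means and coefficients}
One is therefore led to ask how large $\beta_{\phi_t}(p)$ can be for a member of a semigroup. This is the problem of Carleson and Jones \cite{CJ} for the autonomous Loewner equation. Aleman and Kouroupis \cite{AK} settled the case $p=-2$ by proving Brennan's conjecture for semigroups, and the recent preprint \cite{OA} proves that conjecture for all univalent maps. For $p\ge2$ the bound $p-1$ is classical. For $|p|<1/2$ the means are bounded, by the Berkson--Porta formula; see (\ref{H13}). What remains is the range $1/2<|p|<2$.

In this paper we answer both questions. We show that $\phi_t'$ and $1/\phi_t'$ are in weak $H^1$ for every semigroup, locally uniformly in $t$; see Theorem~\ref{weak}. It follows that
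$$
\sup\beta_{\phi_t}(p)=\max\{0,|p|-1\},\qquad p\in\R,
$$
the supremum being over all semigroups and all $t$; see Corollary~\ref{spectrum}. We then find all the spaces $F(p,q,s)$ on which every semigroup acts; see Theorem~\ref{classification}. In particular, every semigroup is strongly continuous on $\Dir^p_\alpha$ throughout (\ref{triangle}), and also whenever $0<p\le1$.

Our last result concerns coefficients. Littlewood \cite{Lit} found a bounded univalent function whose Taylor coefficients are not $O(1/n)$, while Clunie and Keogh \cite{CK} and Clunie and Pommerenke \cite{CP} proved this bound for bounded starlike and close-to-convex functions. We prove it for every member of every semigroup; see Theorem~\ref{coeff}.

In \cite{AJS}, examples are built from Koenigs domains bounded by a comb of slits. The flow lengthens the teeth, and integrals of $|\phi_t'|^p$ are estimated tooth by tooth, with the help of the Gehring--Hayman theorem and a Carleson condition. These two tools also appear in our upper bound for all semigroups. In suitable coordinates the complement of any Koenigs domain is a comb of horizontal half-lines. Its teeth may be uncountable in number, so instead of counting them we use the fact that they are ordered by height; see Lemma~\ref{comb}. One of the combs in \cite{AJS} turns out to be extremal. We also borrow the stopping time decomposition of a conformal map by the size of its derivative, which is familiar from work on the Hayman--Wu theorem \cite{HW}, in particular that of Bishop and Jones \cite{BJ}.

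\vskip .2in

{\it Notation for constants.}
We write $A\lesssim B$, or $B\gtrsim A$, if $A/B$ is bounded above by a constant, and $A\approx B$ if it is bounded above and below by positive constants. What the constants may depend on is indicated as we go. Linear measure on $\R$ or $\T$ is written $|E|$, and $dA$ is area measure.

\section{Background}

\subsection{Some geometric function theory}
Let $\Hp$ be the upper half-plane, and put $\br{z}=|z+i|$. A \textit{Pick function} is an analytic function $g\not\equiv0$ on $\Hp$ with $\Im g\ge0$. Such a function has no zeros, and $-1/g$ is again a Pick function. It has the Herglotz representation
\begin{align}\label{Herglotz}
g(z)=c_0+c_1z+\int_\R\Big(\frac1{u-z}-\frac u{1+u^2}\Big)\,dm(u),
\end{align}
with $c_0$ real, $c_1\ge0$ and $m$ a positive measure. Differentiating gives
\begin{align}\label{Pick}
(\Im z)\,|g'(z)|\le\Im g(z),\qquad (\Im z)^2|g''(z)|\le2\Im g(z).
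\end{align}
In particular $\log|g|$ is $1$-Lipschitz for the hyperbolic metric $|dz|/\Im z$, and so
\begin{align}\label{growth}
|g(z)|\le|g(i)|\,\br{z}^2/\Im z .
\end{align}

For a bounded interval $I$, let $Q(I)=\{x+iy:x\in I,\ 0<y\le|I|\}$, and let $z_I$ be the midpoint of the top edge of $Q(I)$. The truncated nontangential maximal function is
$$
N_Ig(x)=\sup\{|g(u+iy)|:0<y\le|I|,\ |u-x|\le y\}.
$$
Constants in this subsection are absolute. The first lemma is a form of Kolmogorov's inequality.

\begin{lem}\label{Kolm}
If $g$ is a Pick function or the reciprocal of one, then
$$
|\{x\in I:N_Ig(x)>\lambda\}|\lesssim|I|\,|g(z_I)|/\lambda,\qquad\lambda>0 .
$$
\end{lem}

\begin{proof}
We may assume $\Im g\ge0$. The function $v=\Re\big(g/(g+i\lambda)\big)$ is positive and harmonic. It satisfies $v\le|g|/\lambda$ everywhere, and $v\ge1/2$ where $|g|\ge\lambda$. By the Hardy--Littlewood maximal theorem for positive harmonic functions \cite[Ch.~I]{Gar}, the set of $x\in I$ with $N_Iv(x)\ge1/2$ has measure $\lesssim|I|\,v(z_I)$.
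\end{proof}

Next comes the stopping time decomposition. Intervals are taken half-open, and the dyadic subintervals of $J$ are those obtained from $J$ by repeated halving.

\begin{lem}\label{stop}
Suppose $h'$ is a Pick function and $J$ is a bounded interval. There are a family $\G$ of dyadic subintervals of $J$ and a partition of $Q(J)$ into Borel sets $W_I\subset Q(I)$, $I\in\G$, such that
\begin{enumerate}
\item[(1)] $\sum_{I\in\G}|I|\le2|J|$;
\item[(2)] $|h'|\approx|h'(z_I)|$ on $W_I$;
\item[(3)] $\diam h(W_I)\lesssim|h'(z_I)|\,|I|$.
\end{enumerate}
\end{lem}

\begin{proof}
For a dyadic interval $I$, let $\mathcal S(I)$ consist of the maximal dyadic $I'\subset I$ with $|h'(z_{I'})/h'(z_I)|\notin[1/M,M]$. By Lemma~\ref{Kolm}, applied to $h'$ and $1/h'$, we can fix an absolute constant $M>1$ so that these intervals have total length at most $|I|/2$. Let $\G$ be the smallest family that contains $J$, and contains $\mathcal S(I)$ whenever it contains $I$. Then (1) holds.

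Let $W_I$ be $Q(I)$ with the squares $Q(I')$, $I'\in\mathcal S(I)$, removed. This is the union of the top halves of the squares $Q(K)$, over those dyadic $K$ for which $I$ is the smallest member of $\G$ containing $K$. So the $W_I$ partition $Q(J)$, and (2) follows from (\ref{Pick}). Each point of $W_I$ is joined to $z_I$ by a vertical and a horizontal segment in $W_I$, which gives (3).
\end{proof}

We also need the Gehring--Hayman theorem. Here $\ell$ denotes euclidean length.

\begin{lem}\cite[Theorem 4.20]{Pom}\label{GH}
There is an absolute constant $K$ with the following property. If $h$ is univalent on $\Hp$ and $\gamma$ is the hyperbolic geodesic segment from $a$ to $b$, then $\ell(h(\gamma))\le K\ell(\Gamma)$ for every curve $\Gamma$ in $h(\Hp)$ from $h(a)$ to $h(b)$.
\end{lem}

\subsection{The Koenigs domain}\label{model}
All our estimates are obvious for the semigroup consisting of the identity, so we exclude it. By \cite{BP}, $\partial_t\phi_t=G\circ\phi_t$, where
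$$
G(z)=(\tau-z)(1-\bar\tau z)P(z),\qquad|\tau|\le1,\quad\Re P\ge0,\quad P\not\equiv0 .
$$
Let $\sigma_a(z)=(a-z)/(1-\bar az)$. We move to the half-plane by setting
\begin{align*}
\kappa(\zeta)&=\tau\,\frac{\zeta-i}{\zeta+i},& V&=2i\,P\circ\kappa,& U&=\Hp,&&\text{if }|\tau|=1;\\
\kappa(\zeta)&=\sigma_\tau(e^{i\zeta}),& V&=i(1-|\tau|^2)\,P\circ\kappa,& U&=[0,2\pi)\times(0,1],&&\text{if }|\tau|<1 .
\end{align*}
In both cases $V$ is a Pick function and $\kappa'V=G\circ\kappa$. Also, $\kappa$ is a covering of $\D\setminus\{\tau\}$, and this set is invariant under the semigroup. The trajectories therefore lift to a semigroup $\{\Phi_t\}$ on $\Hp$ with
$$
\partial_t\Phi_t=V\circ\Phi_t,\qquad\kappa\circ\Phi_t=\phi_t\circ\kappa .
$$
Note that $\Im\Phi_t(\zeta)$ is a nondecreasing function of $t$.

Let $h$ be a primitive of the Pick function $-1/V$. Its difference quotients are averages of $h'$, so they do not vanish, and $h$ is univalent. We have
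\begin{align}\label{Koenigs}
h\circ\Phi_t=h-t,\qquad\Phi_t'=\frac{h'}{h'\circ\Phi_t}=\frac{V\circ\Phi_t}{V}.
\end{align}
The Koenigs domain $h(\Hp)$ is thus invariant under translation to the left, and its complement is a union of horizontal half-lines.

Fix $T>0$. For the rest of this subsection, and in Section~\ref{derivatives} except where they are said to be absolute, constants depend only on $\tau$ and on an upper bound for $T|P(0)|$.

The map $\kappa$ is one-to-one on $U$, and $\kappa(U)$ contains an annulus $r_0\le|z|<1$, where $r_0$ depends only on $\tau$. Moreover,
\begin{align}\label{kappa}
|\kappa'|\approx\br{\zeta}^{-2},\quad|\kappa''|\lesssim\br{\zeta}^{-3},\quad|\kappa'''|\lesssim\br{\zeta}^{-4},\quad1-|\kappa|\approx\frac{\Im\zeta}{\br{\zeta}^{2}} .
\end{align}
These estimates hold on all of $\Hp$ if $|\tau|=1$, and on each bounded subset of $\Hp$ if $|\tau|<1$.

\begin{lem}\label{move}
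For $0\le t\le T$ we have $\br{\Phi_t(\zeta)}\approx\br{\zeta}$ on $\Hp$. Consequently {\rm(\ref{kappa})} holds on $U$ and on $\Phi_t(U)$, and
\begin{align}\label{compare}
|\phi_t'(\kappa(\zeta))|\approx|\Phi_t'(\zeta)|,\qquad\zeta\in U .
\end{align}
\end{lem}

\begin{proof}
Let $\gamma$ be the geodesic segment from $\zeta$ to $\Phi_t(\zeta)$, and let $d=|\Phi_t(\zeta)-\zeta|$. The images of the endpoints under $h$ are joined in $h(\Hp)$ by a segment of length $t$, so $\ell(h(\gamma))\le Kt$ by Lemma~\ref{GH}.

The middle half of $\gamma$ has length at least $d/2$. It lies within distance $d$ of $\zeta$, and at height at least $d/2\pi$. Using (\ref{growth}) for $V$ on this part of $\gamma$, we obtain
$$
d^2\le4\pi K|V(i)|\,t\,(\br{\zeta}+d)^2 .
$$
Hence $d\le\br{\zeta}/2$ when $36\pi K|V(i)|t\le1$. Since $|V(i)|\lesssim|P(0)|$, a bounded number of such steps reaches any $t\le T$. This proves the first assertion, and (\ref{compare}) follows by the chain rule.
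\end{proof}

By (\ref{Koenigs}) and (\ref{compare}), $|\phi_t'|\approx|P\circ\phi_t|/|P|$ on $\kappa(U)$. Functions with nonnegative real part are in $H^p$ for all $p<1$, so
\begin{align}\label{H13}
\phi_t',\ 1/\phi_t'\in H^p,\qquad0<p<1/2 .
\end{align}

\subsection{Weak $H^1$ and the spaces $F(p,q,s)$}\label{spaces}
For $f$ analytic on $\D$ and $\xi\in\T$, let $Nf(\xi)$ be the supremum of $|f(z)|$ over $|z-\xi|<2(1-|z|)$. Weak $H^1$ is the space on which
$$
\|f\|_{1,\infty}=\sup_{\lambda>0}\lambda\,|\{\xi\in\T:Nf(\xi)>\lambda\}|
$$
is finite. Since $Nf\ge|f(z)|$ on an arc of length $\approx1-|z|$, we have
\begin{align}\label{pointwise}
(1-|z|)\,|f(z)|\lesssim\|f\|_{1,\infty}.
\end{align}

\begin{lem}\label{bdry}
If $f\in H^{1/4}$, then $\|f\|_{1,\infty}\lesssim\sup_{\lambda>0}\lambda\,|\{\xi\in\T:|f(\xi)|>\lambda\}|$.
\end{lem}

\begin{proof}
The function $|f|^{1/4}$ is dominated by the Poisson integral of its boundary values, and the Hardy--Littlewood maximal operator is bounded on weak $L^4$.
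\end{proof}

We use Carleson's theorem in its usual forms; see \cite[Ch.~I, II]{Gar}. A measure $\nu$ on $\Hp$ with $\nu(Q(J))\lesssim|J|$ for all $J$ satisfies $\int|f|\,d\nu\lesssim\|f\|_{H^1(\Hp)}$. A measure $\mu$ on $\D$ with $\int|f|\,d\mu\lesssim\|f\|_{H^1}$ for all $f\in H^1$ satisfies
\begin{align}\label{Carleson}
\mu(\{|f|>\lambda\})\lesssim|\{Nf>\lambda\}|,\qquad\lambda>0 .
\end{align}

The parameters of the spaces $F(p,q,s)$ of Zhao \cite{Zhao} will always satisfy
\begin{align}\label{standing}
p>0,\qquad q>-2,\qquad s\ge0,\qquad q+s>-1 .
\end{align}
The norm, which is a quasi-norm when $p<1$, is $|f(0)|+\|f\|_{p,q,s}$, where
$$
\|f\|_{p,q,s}^p=\sup_{a\in\D}\int_\D|f'(z)|^p(1-|z|^2)^q(1-|\sigma_a(z)|^2)^s\,dA(z).
$$
We write $F_0(p,q,s)$ for the closure of the polynomials. Thus $F(p,q,0)=F_0(p,q,0)=\Dir^p_q$. By subharmonicity,
\begin{align}\label{Bloch}
(1-|z|)^{(q+2)/p}|f'(z)|\lesssim\|f\|_{p,q,s}.
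\end{align}

For an arc $I\subset\T$ with midpoint $\xi_I$, let
$$
S(I)=\{r\xi:\xi\in I,\ 1-|I|/2\pi\le r<1\},\qquad a_I=(1-|I|/2\pi)\,\xi_I .
$$
Then $1-|\sigma_{a_I}(z)|^2\approx(1-|z|)/|I|$ on $S(I)$. It is standard (see \cite{ASX} or \cite[\S3]{CM}) that
\begin{align}\label{box}
\|f\|_{p,q,s}^p\approx\sup_I\frac1{|I|^s}\int_{S(I)}|f'(z)|^p(1-|z|)^{q+s}\,dA(z).
\end{align}

\section{Derivatives of semigroups}\label{derivatives}

We begin with the lemma that replaces the count of teeth. It says, in a weak-type sense, that the part of the boundary of a comb domain in a disk of radius $r$ has length $O(r)$.

\begin{lem}\label{comb}
Suppose $h'$ is a Pick function and $B$ is an open disk of radius $r$. Then for all $y>0$ and $\lambda>0$,
$$
|\{x\in\R:h(x+iy)\in B,\ |h'(x+iy)|>\lambda\}|\lesssim r/\lambda,
$$
with an absolute constant.
\end{lem}

\begin{proof}
Replacing $h(z)$ by $h(z+iy)$, we may assume that $h$ is analytic across $\R$ and that $y=0$. The measure in (\ref{Herglotz}) for $h'$ is then $\pi^{-1}\Im h'(u)\,du$. Since $\Im h$ is nondecreasing on $\R$, the points $x$ with $h(x)\in B$ lie in an open interval on which $\Im h$ increases by at most $2r$. It suffices to estimate the part of our set in an arbitrary bounded open subinterval $I$ of this interval.

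Write $h'=g_1+g_2$, where
$$
g_1(z)=\frac1\pi\int_I\frac{\Im h'(u)}{u-z}\,du .
$$
By (\ref{Herglotz}), $g_2$ continues analytically across $I$, and is real and nondecreasing on $I$. So $g_1$ also continues across $I$. Let
$$
E=\{x\in I:N_Ig_1(x)\le\lambda/4\}.
$$
Since $\Im g_1\ge0$ and $|g_1(z_I)|\le r/|I|$, Lemma~\ref{Kolm} gives $|I\setminus E|\lesssim r/\lambda$.

On $E$ we have $|g_1|\le\lambda/4$. Hence a point of $E$ at which $|h'|>\lambda$ belongs to one of the two intervals
$$
I_\pm=\{x\in I:\pm g_2(x)>3\lambda/4\}.
$$
Suppose $x_1<x_2$ are both in $E\cap I_+$, or both in $E\cap I_-$. We integrate $g_2$ along $[x_1,x_2]$, and $g_1$ along the other two sides of the isosceles right triangle in $\overline\Hp$ with this hypotenuse. Those sides lie in the cones defining $N_Ig_1(x_1)$ and $N_Ig_1(x_2)$. Therefore
$$
|h(x_2)-h(x_1)|\ge\Big(\frac34-\frac{\sqrt2}4\Big)\lambda(x_2-x_1)\ge\frac\lambda3(x_2-x_1).
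$$
So the part of $E\cap I_\pm$ that is mapped into $B$ has diameter at most $6r/\lambda$.
\end{proof}

From now on $\Phi_t$, $V$ and $h$ are as in Section~\ref{model}.

\begin{prop}\label{halfplane}
Let $t\ge0$, $y>0$, $\lambda>0$, and let $J$ be a bounded interval. Then, with absolute constants,
\begin{align}
|\{x\in\R:\Phi_t(x+iy)\in Q(J),\ |\Phi_t'(x+iy)|>\lambda\}|&\lesssim|J|/\lambda,\label{large}\\
|\{x\in J:\Im\Phi_t(x+iy)\le|J|/2,\ |\Phi_t'(x+iy)|<1/\lambda\}|&\lesssim|J|/\lambda.\label{small}
\end{align}
\end{prop}

\begin{proof}
Take $\G$ and $W_I$ from Lemma~\ref{stop}, and write $z=x+iy$ and $w=\Phi_t(z)$.

Suppose $w\in W_I$ and $|\Phi_t'(z)|>\lambda$. By (\ref{Koenigs}), $h(z)$ lies in $h(W_I)+t$, which is contained in a disk of radius $\lesssim|h'(z_I)||I|$. Also
$$
|h'(z)|=|\Phi_t'(z)|\,|h'(w)|\gtrsim\lambda\,|h'(z_I)|.
$$
By Lemma~\ref{comb}, these $x$ form a set of measure $\lesssim|I|/\lambda$. Summing over $\G$ proves (\ref{large}).

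Now let $x$ belong to the set in (\ref{small}), and put $Y=\Im w$, so that $y\le Y\le|J|/2$. The point $w_1=\Phi_t(x+2iY)$ has imaginary part at least $2Y$, so it is outside the open disk with center $w$ and radius $Y$. The Koebe one-quarter theorem and (\ref{Koenigs}) give
$$
\tfrac14Y|h'(w)|\le|h(w_1)-h(w)|=|h(x+2iY)-h(z)|\le2Y\max_{y\le u\le2Y}|h'(x+iu)| .
$$
Since $|h'(w)|>\lambda|h'(z)|$, there is $u\in[y,|J|]$ with $|h'(x+iu)|>\lambda|h'(z)|/8$. Choose $I\in\G$ with $x+iu\in W_I$. Then $x\in I$ and $y\le|I|$, and so
$$
N_I(1/h')(x)\ge1/|h'(z)|\gtrsim\lambda/|h'(z_I)| .
$$
For each $I$, Lemma~\ref{Kolm} confines such $x$ to a set of measure $\lesssim|I|/\lambda$. Summing over $\G$ proves (\ref{small}).
\end{proof}

Transferring this to the disk gives our main estimate.

\begin{thm}\label{weak}
For every semigroup $\{\phi_t\}$ and $0\le t\le T$,
$$
\|\phi_t'\cdot(f\circ\phi_t)\|_{1,\infty}\lesssim\|f\|_{H^1},\quad f\in H^1,\qquad\text{and}\qquad\|1/\phi_t'\|_{1,\infty}\lesssim1 .
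$$
In particular, $\phi_t'$ and $1/\phi_t'$ are in weak $H^1$.
\end{thm}

\begin{proof}
Let $X=\R$ if $|\tau|=1$, and $X=[0,2\pi)$ otherwise. Fix $0<y\le1$ and write $\zeta=x+iy$ for $x\in X$. By Lemma~\ref{move}, $\br{\Phi_t(\zeta)}^2\approx\br{\zeta}^2\approx1+x^2$.

For $\lambda>0$, define measures on $\Hp$ and on $\D$ by
\begin{align*}
\nu_\lambda(E)&=\lambda\,|\{x\in X:\Phi_t(\zeta)\in E,\ |\Phi_t'(\zeta)|>\lambda\}|,\\
\mu_\lambda(E)&=\int_{\kappa^{-1}(E)}\br{w}^{-2}\,d\nu_\lambda(w).
\end{align*}
By (\ref{large}), $\nu_\lambda(Q(J))\lesssim|J|$. If $f\in H^1$, then $f(\kappa(w))(w+i)^{-2}$ has norm $\lesssim\|f\|_{H^1}$ in $H^1(\Hp)$. This is Littlewood's subordination theorem, applied to $\kappa$ composed with the Cayley map from $\D$ to $\Hp$. Hence $\int|f|\,d\mu_\lambda\lesssim\|f\|_{H^1}$, and (\ref{Carleson}) holds for $\mu_\lambda$, uniformly in $\lambda$, $y$ and $t$.

Put $\Psi=\phi_t'\cdot(f\circ\phi_t)$. By (\ref{compare}), there is $c>0$ such that the conditions $|\Psi(\kappa(\zeta))|>\lambda$ and $2^k<|f(\kappa(\Phi_t(\zeta)))|\le2^{k+1}$ together imply $|\Phi_t'(\zeta)|>c\lambda2^{-k}$. Therefore
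\begin{align*}
\lambda\int_{\{x\in X:\,|\Psi(\kappa(\zeta))|>\lambda\}}\frac{dx}{1+x^2}
&\lesssim\sum_{k\in\mathbb Z}2^k\mu_{c\lambda2^{-k}}(\{|f|>2^k\})\\
&\lesssim\sum_{k\in\mathbb Z}2^k|\{Nf>2^k\}|\lesssim\|f\|_{H^1}.
\end{align*}
Now let $y\to0$. The point $\kappa(x+iy)$ tends to $\kappa(x)$ nontangentially, and $\kappa$ carries $dx/(1+x^2)$ on $X$ to a measure comparable to arclength on $\T$. By (\ref{H13}) and H\"older's inequality, $\Psi\in H^{1/4}$. Fatou's lemma gives $\lambda|\{\xi\in\T:|\Psi(\xi)|>\lambda\}|\lesssim\|f\|_{H^1}$, and Lemma~\ref{bdry} yields the first estimate.

For the second, consider the $x\in X$ with $2^k\le\br{\zeta}<2^{k+1}$, where $k\ge0$. By Lemma~\ref{move}, there is an interval $J$ of length $\approx2^k$ that contains all these $x$ and has $\Im\Phi_t(\zeta)\le|J|/2$ for each of them. From (\ref{small}) and (\ref{compare}),
$$
\lambda\int_{\{x\in X:\,|\phi_t'(\kappa(\zeta))|<1/\lambda\}}\frac{dx}{1+x^2}\lesssim\sum_{k\ge0}4^{-k}2^k=2 .
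$$
We finish as before by letting $y\to0$.
\end{proof}

\begin{cor}\label{means}
For every semigroup, $0\le t\le T$, $p\in\R$ and $0\le r<1$,
$$
\int_0^{2\pi}|\phi_t'(re^{i\theta})|^p\,d\theta\lesssim
\begin{cases}
1,&|p|<1,\\
\log\dfrac e{1-r},&|p|=1,\\
(1-r)^{1-|p|},&|p|>1,
\end{cases}
$$
where the constant also depends on $p$.
\end{cor}

\begin{proof}
Let $p\ne0$. By Theorem~\ref{weak} and (\ref{pointwise}), the integral is at most a constant times $\int_0^{C/(1-r)}\lambda^{|p|-1}\min\{1,1/\lambda\}\,d\lambda$.
\end{proof}

The case $p=1$ shows that the coefficients of $\phi_t$ are $O(n^{-1}\log n)$. To remove the logarithm we pass to the third derivative and integrate along the trajectories.

\begin{prop}\label{third}
Let $t\ge0$, $y>0$, and let $J$ be a bounded interval. If $E$ is the set of $z$ with $y\le\Im z\le2y$ and $\Phi_t(z)\in Q(J)$, then
$$
\int_E(\Im z)\,|\Phi_t'''(z)|\,dA(z)\lesssim|J|,
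$$
with an absolute constant.
\end{prop}

\begin{proof}
Write $\Phi=\Phi_t$, $w=\Phi(z)$, $a=\Im z$ and $b=\Im w$, and set
$$
\vartheta=\frac{\Im V}{|V|},\qquad D=\frac{a|\Phi'(z)|}b=\frac{a|V(w)|}{b|V(z)|}.
$$
Then $0\le\vartheta\le1$, and $D\le1$ by the Schwarz--Pick lemma. With $L=\log V$, (\ref{Pick}) gives $a|L'(z)|\le\vartheta(z)$ and $a^2|L''(z)|\le3\vartheta(z)$, and similarly at $w$. From (\ref{Koenigs}),
$$
A:=\frac{\Phi''}{\Phi'}=L'(w)\Phi'-L'(z),\qquad\frac{\Phi'''}{\Phi'}=A^2+L''(w)(\Phi')^2+L'(w)\Phi'A-L''(z).
$$
Hence $a|A|\le\vartheta(z)+D\vartheta(w)$, and
\begin{align}\label{ptwise3}
a|\Phi''|\le2|\Phi'|,\qquad a^2|\Phi'''|\le6|\Phi'|\big(\vartheta(z)+D^2\vartheta(w)\big).
\end{align}

Introduce coordinates by $h(z)=-u+i\eta$, so that $dA(z)=|V(z)|^2\,du\,d\eta$. For fixed $\eta$ the variable $u$ ranges over an interval. With a dot denoting $d/du$, we have $\dot z=V(z)$ and $\dot w=V(w)$. Thus $\dot a=|V(z)|\vartheta(z)\ge0$ and $\dot b=|V(w)|\vartheta(w)\ge0$, and (\ref{ptwise3}) gives
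\begin{align}\label{alongflow}
a|\Phi'''|\,dA(z)\le6|V(w)|\Big(\frac{\dot a}a+D\,\frac{\dot b}b\Big)\,du\,d\eta .
\end{align}

Take $\G$ and $W_I$ from Lemma~\ref{stop}, and let $E_I$ be the part of $E$ where $w\in W_I$. On $E_I$ we have $|V(w)|\approx1/|h'(z_I)|$. Also $\eta=\Im h(w)$ is confined to an interval of length $\lesssim|h'(z_I)||I|$.

Fix $\eta$. The values of $u$ with $y\le a\le2y$ form an interval $\Lambda$, and $\int_\Lambda\dot a/a\,du\le\log2$. By (\ref{Pick}),
$$
\Big|\frac d{du}\log|V(z)|\Big|\le|V'(z)|\le\frac{\dot a}a,
$$
so $|V(z)|$ varies by at most a factor of $2$ on $\Lambda$. Consequently there is $m>0$, independent of $u$, such that $D\approx m/b$ whenever $z\in E_I$. As $D\le1$, we have $b\gtrsim m$ at these points. Since $b$ is monotone in $u$,
$$
\int_{\{u:\,z\in E_I\}}D\,\frac{\dot b}b\,du\lesssim\int_{cm}^\infty\frac m{b^2}\,db\lesssim1 .
$$
By (\ref{alongflow}), the integral over $E_I$ is $\lesssim|I|$. It remains to sum over $\G$.
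\end{proof}

\begin{thm}\label{coeff}
For every semigroup and $0\le t\le T$,
$$
\int_0^{2\pi}|\phi_t''(re^{i\theta})|\,d\theta\lesssim\frac1{1-r},\qquad0\le r<1 .
$$
Consequently, if $\phi_t(z)=\sum a_n(t)z^n$, then $|a_n(t)|\lesssim1/n$ for $n\ge1$.
\end{thm}

\begin{proof}
For $\zeta\in U$, write $z=\kappa(\zeta)$, $a=\Im\zeta$, $R=\br{\zeta}$ and $\Phi=\Phi_t(\zeta)$. By (\ref{kappa}), the $j$th derivative at $z$ of the local inverse of $\kappa$ is $\lesssim R^{j+1}$ for $j=1,2,3$. Differentiate $\phi_t=\kappa\circ\Phi_t\circ\kappa^{-1}$ three times and use Lemma~\ref{move} to get
\begin{align*}
|\phi_t'''(z)|&\lesssim R^4|\Phi'''|+R^3|\Phi''|(1+|\Phi'|)+R^2|\Phi'|(1+|\Phi'|^2)\\
&\lesssim R^4|\Phi'''|+R^3a^{-1}(1+|\Phi'|^2).
\end{align*}
The second line uses (\ref{ptwise3}) and $a|\Phi'|\le\Im\Phi\lesssim R$. Since $(1-|z|)\,dA(z)\approx aR^{-6}\,dA(\zeta)$,
\begin{align}\label{transfer}
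(1-|z|)|\phi_t'''(z)|\,dA(z)\lesssim\big(R^{-2}a|\Phi'''|+R^{-3}+\br{\Phi}^{-3}|\Phi'|^2\big)\,dA(\zeta).
\end{align}
Because $\Phi_t$ is univalent, each of the last two terms has integral at most $\int_\Hp\br{w}^{-3}\,dA(w)<\infty$.

Let $0<2\eps\le\min\{1-r_0,1/2\}$, and integrate (\ref{transfer}) over the annulus $\eps\le1-|z|\le2\eps$. Consider the part of its preimage in $U$ where $2^k\le R<2^{k+1}$. There $a\approx4^k\eps$, so this part is covered by a bounded number of bands $y\le a\le2y$. It is mapped by $\Phi_t$ into a square $Q(J)$ with $|J|\approx2^k$. By Proposition~\ref{third}, the first term in (\ref{transfer}) contributes $\lesssim\sum_{k\ge0}4^{-k}2^k$.

The integral over the annulus is therefore bounded. Since integral means increase with the radius, it follows that
$$
\int_0^{2\pi}|\phi_t'''(re^{i\theta})|\,d\theta\lesssim(1-r)^{-2},\qquad0\le r<1 .
$$
Integrating along radii gives the estimate for $\phi_t''$. Taking $r=1-1/n$ in Cauchy's formula then gives $n(n-1)|a_n(t)|\lesssim n$ for $n\ge2$, and $|a_1(t)|\le1$.
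\end{proof}

\section{Composition semigroups on $F(p,q,s)$}

In this section constants may depend on the semigroup, on $T$, and on the parameters in (\ref{standing}). We write $\Delta(b)=\{w:|\sigma_b(w)|<1/2\}$.

\begin{thm}\label{bounded}
Suppose $q\ge p-2$ and $q+s>p-2$. Then every semigroup acts on $F(p,q,s)$, and the norms of the operators $C_t$, $0\le t\le T$, are bounded.
\end{thm}

\begin{proof}
Write $\phi=\phi_t$. Fix an arc $I$ and a point $b\in\D$, and put
$$
a=a_I,\qquad d=1-|b|,\qquad\gamma=1-|\sigma_{\phi(a)}(b)|^2,\qquad\eta=\min\{d,\gamma|I|\}.
$$
Let $E_r$ be the set of $\theta\in[0,2\pi)$ with $re^{i\theta}\in S(I)$ and $\phi(re^{i\theta})\in\Delta(b)$. We first show that, if $E_r$ is not empty,
\begin{align}\label{Er}
1-r\lesssim\eta\qquad\text{and}\qquad|E_r|\lesssim\eta .
\end{align}

For $z=re^{i\theta}$ with $\theta\in E_r$, the Schwarz--Pick lemma gives
$$
\frac{1-r}{|I|}\approx1-|\sigma_a(z)|^2\le1-|\sigma_{\phi(a)}(\phi(z))|^2\approx\gamma .
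$$
Next, composing a suitable Poisson kernel with $\sigma_{\phi(a)}$, we obtain a positive harmonic function $v$ with $v(\phi(a))=1$ and $v\approx1/\gamma$ on $\Delta(b)$. Since $1-r\le1-|a|$, the points $a$ and $ra$ are a bounded hyperbolic distance apart. By Harnack's inequality and the Poisson formula,
$$
1\approx v(\phi(ra))\gtrsim\frac1{|I|}\int_{e^{i\theta}\in I}v(\phi(re^{i\theta}))\,d\theta\gtrsim\frac{|E_r|}{\gamma|I|}.
$$
So both quantities in (\ref{Er}) are $\lesssim\gamma|I|$. Now repeat the argument with $\T$ in place of $I$. This enlarges $E_r$ and makes $a=0$ and $\gamma\approx d$, so both quantities are also $\lesssim d$. This proves (\ref{Er}).

The function $d^2(1-\bar bw)^{-2}$ has $H^1$ norm $\approx d$, and modulus $\approx1$ on $\Delta(b)$. Applying Theorem~\ref{weak} to it, we find that
$$
|\{\theta\in E_r:|\phi'(re^{i\theta})|>\lambda\}|\lesssim d/\lambda,\qquad\lambda>0 .
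$$
Choose $p_0$ with $0<p_0<1$, $p_0\le p$ and $q+s-p+p_0>-1$. If $p<1$ we can take $p_0=p$, and if $p\ge1$ any $p_0$ close to $1$ will do. The last display and (\ref{Er}) give
$$
\int_{E_r}|\phi'(re^{i\theta})|^{p_0}\,d\theta\lesssim\int_0^\infty\lambda^{p_0-1}\min\{\eta,d/\lambda\}\,d\lambda\approx d^{p_0}\eta^{1-p_0}.
$$
Also $|\phi'(re^{i\theta})|\lesssim d/(1-r)$ on $E_r$, by the Schwarz--Pick lemma. Hence
\begin{align}
\begin{split}\label{local}
\int_{S(I)\cap\phi^{-1}(\Delta(b))}|\phi'|^p(1-|z|)^{q+s}\,dA
&\lesssim d^p\eta^{1-p_0}\int_0^{C\eta}u^{q+s-p+p_0}\,du\\
&\approx d^p\eta^{q-p+2}\eta^s\le d^{q+2}\gamma^s|I|^s .
\end{split}
\end{align}
The final step is where $q\ge p-2$ is used.

Now let $f\in F(p,q,s)$. By subharmonicity,
$$
|f'(w)|^p\lesssim\int_{\Delta(w)}|f'(b)|^p(1-|b|)^{-2}\,dA(b),
$$
and $b\in\Delta(w)$ if and only if $w\in\Delta(b)$. Fubini's theorem and (\ref{local}) give
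\begin{multline*}
\frac1{|I|^s}\int_{S(I)}|(f\circ\phi)'|^p(1-|z|)^{q+s}\,dA\\
\lesssim\int_\D|f'(b)|^p(1-|b|)^q(1-|\sigma_{\phi(a)}(b)|^2)^s\,dA(b)\lesssim\|f\|_{p,q,s}^p .
\end{multline*}
By (\ref{box}), $\|f\circ\phi\|_{p,q,s}\lesssim\|f\|_{p,q,s}$. Finally, (\ref{Bloch}) shows that $|f(\phi(0))|\lesssim|f(0)|+\|f\|_{p,q,s}$.
\end{proof}

Strong continuity follows because there is room to vary the parameters.

\begin{cor}\label{strong}
Under the hypotheses of Theorem~\ref{bounded}, every semigroup leaves $F_0(p,q,s)$ invariant and is strongly continuous on it.
\end{cor}

\begin{proof}
For small $\eps>0$, the triple $(p-\eps,q-\eps,s)$ satisfies (\ref{standing}) and the hypotheses of Theorem~\ref{bounded}. Let $\|u\|_*=\sup(1-|z|^2)|u'(z)|$ be the Bloch seminorm. As in \cite[Lemma 1]{DG}, the definitions give
\begin{align}\label{interp}
\|u\|_{p,q,s}^p\le\|u\|_*^\eps\,\|u\|_{p-\eps,q-\eps,s}^{p-\eps}.
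\end{align}

Let $f$ be a polynomial. It is known that $\phi_t(z)\to z$ uniformly on $\D$ as $t\to0$; see \cite[Prop.~3.2]{Gum}. Thus $\|C_tf-f\|_*\le\|C_tf-f\|_{H^\infty}\to0$. By Theorem~\ref{bounded} and (\ref{interp}), $C_tf\to f$ in $F(p,q,s)$.

Next, $u=C_tf$ belongs to the Dirichlet space, and hence to the little Bloch space. Its dilations $u(rz)$ therefore converge to $u$ in the Bloch seminorm as $r\to1$. They are bounded in $F(p-\eps,q-\eps,s)$, by Theorem~\ref{bounded} for the semigroup $\{e^{-t}z\}$. By (\ref{interp}) they converge to $u$ in $F(p,q,s)$, and so $u\in F_0(p,q,s)$.

Both conclusions extend from polynomials to their closure, by the uniform bound in Theorem~\ref{bounded}.
\end{proof}

To see that these results are sharp, we use the comb from \cite[Prop.~3.4 and 3.5]{AJS}. The construction and the proof of (1) below are taken from there.

\begin{prop}\label{extremal}
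There is a semigroup $\{\psi_t\}$ such that $\psi=\psi_1$ has the following properties:
\begin{enumerate}
\item[(1)] $\psi\notin\B_p$ for $1<p<2$;
\item[(2)] $\beta_\psi(p)=\max\{0,|p|-1\}$ for all real $p$;
\item[(3)] neither $\psi'$ nor $1/\psi'$ is in $H^1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x_n=c/(n\log^2(n+1))$, $n\ge1$, with $c$ chosen so that $\sum x_n=1$. Put $\theta_n=\sum_{j\ge n}x_j$. Let $\Omega$ be $\D$ with the radial slits $[1/2,1)$ and $[e^{i\theta_n}/2,e^{i\theta_n})$, $n\ge1$, removed. Let $k:\D\to\Omega$ be a Riemann map fixing $0$, and set $\psi_t=k^{-1}(e^{-t}k)$. The set $e^{-1}\Omega$ is relatively compact in $\Omega$, so $|\psi'|\approx|k'|$ on $\D$.

Let $\delta$ be the distance to $\partial\Omega$. The region between the slits at $\theta_{n+1}$ and $\theta_n$ has area $\approx x_n$, and $\delta\le x_n$ there. By the Koebe distortion theorem, for $1<p<2$,
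$$
\int_\D|k'|^p(1-|z|)^{p-2}\,dA\approx\int_\Omega\delta^{p-2}\,dA\gtrsim\sum x_n^{p-1}=\infty .
$$
This proves (1), and it shows that $\beta_\psi(p)\ge p-1$ for $1<p<2$.

The function $\beta_\psi$ is nonnegative and convex, and $\beta_\psi(p)\le\max\{0,|p|-1\}$ by Corollary~\ref{means}. Hence (2) holds for $p\ge-1$. By reflection, $k$ continues analytically across the preimage of the tip $e^{i\theta_1}/2$, and $k'$ has a simple zero there. This gives (2) for $p<-1$, and shows that $1/\psi'\notin H^1$. Finally $\psi'\notin H^1$, because $\partial\Omega$ has infinite length.
\end{proof}

Together with Corollary~\ref{means}, this determines the universal spectrum.

\begin{cor}\label{spectrum}
For each real $p$, the maximum of $\beta_{\phi_t}(p)$ over all semigroups and all $t\ge0$ is $\max\{0,|p|-1\}$. In Theorem~\ref{weak}, weak $H^1$ cannot be replaced by $H^1$ in either estimate.
\end{cor}

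We can now give the classification announced in the Introduction.

\begin{thm}\label{classification}
For parameters satisfying {\rm(\ref{standing})}, these statements are equivalent:
\begin{enumerate}
\item[(1)] every semigroup acts on $F(p,q,s)$;
\item[(2)] every semigroup acts on $F_0(p,q,s)$ and is strongly continuous there;
\item[(3)] every semigroup is contained in $F(p,q,s)$;
\item[(4)] either $q>p-2$, or $q=p-2$ and $s>0$, or $q=p-2$ and $p\ge2$.
\end{enumerate}
In particular, for $p>0$ and $\alpha>-1$, every semigroup is strongly continuous on $\Dir^p_\alpha$ if and only if $\alpha>p-2$ or $\alpha=p-2\ge0$.
\end{thm}

\begin{proof}
Assume (4). If $q+s>p-2$, then (1) and (2) are Theorem~\ref{bounded} and Corollary~\ref{strong}. Otherwise the space is $\B_p$ with $p\ge2$, and every semigroup is strongly continuous on it by \cite[Cor.~3.3]{AJS}. Each of (1) and (2) implies (3), since $\phi_t=C_tz$.

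Suppose (4) fails, and let $\psi$ be as in Proposition~\ref{extremal}. If $q=p-2$, the space is $\B_p$ with $1<p<2$, which does not contain $\psi$. If $q<p-2$ and $\psi\in F(p,q,s)$, then (\ref{Bloch}) gives
$$
\beta_\psi(2)\le\frac{q+2}p+\beta_\psi(1)<1,
$$
which is false. So (3) fails.
\end{proof}

Our final example shows that the order $1/n$ in Theorem~\ref{coeff} cannot be improved.

\begin{prop}
For each $n\ge1$ there is a semigroup with $\tau=0$ and $P(0)=1$ for which $|a_{n+1}(1)|\ge1/(5n)$.
\end{prop}

\begin{proof}
Take $P(z)=1+z^n$. Solving $\partial_t\phi_t=-\phi_t(1+\phi_t^n)$ gives
$$
\phi_t(z)=e^{-t}z\big(1+(1-e^{-nt})z^n\big)^{-1/n}.
$$
Hence $|a_{n+1}(1)|=e^{-1}(1-e^{-n})/n\ge1/(5n)$.
\end{proof}

\end{document}
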